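\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.58cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{teo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{ass}{Assumption}
\newtheorem{example}{Example}
\newtheorem{oss}{Remark}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title{A Short Proof of Equilibrium Uniqueness\\ in Input-Output Networks with Market Power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper revisits a production network in which firms trade by submitting linear supply and demand schedules. The main theorem of \cite{bizzarri} says that the game has a single Nash equilibrium, which is also its only rationalizable profile. I derive this from one inequality: when rivals multiply their slopes by $t>1$, a firm's best reply grows by a factor smaller than $t$. The proof needs no potential function, Hessian or fixed-point theorem. The original statement has to be qualified at zero slopes and zero profits. I show that the qualifications are unavoidable, and characterize the networks that have an equilibrium with positive slopes.
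\end{abstract}

\section*{Introduction}

When every firm in a supply network can move the prices of both its inputs and its output, why should there be only one equilibrium? Firms that trade more aggressively make markets deeper, and deeper markets invite more aggressive trading. Feedback of this kind often produces multiplicity. Theorem 1 of \cite{bizzarri} states that it does not do so here: the game in which firms choose the slopes of their schedules is supermodular and has a unique Nash equilibrium, which is pure and is the only rationalizable profile.

The original proof obtains existence from Brouwer's theorem. For uniqueness, it takes logarithms of actions and payoffs and differentiates the market-clearing solution twice. It then infers that a potential exists, and shows that the Hessian of the potential is diagonally dominant. The theory of supermodular games supplies the claim about rationalizability.

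This paper makes two contributions. The first is to replace those steps with a rescaling argument (Theorem \ref{thm:main}). The reciprocal of a firm's best reply is the sum of its cost curvature and its price impact. If rivals multiply their slopes by $t>1$, the price impact is divided by at most $t$, and the curvature does not change. So the best reply grows by a factor smaller than $t$. Between two distinct equilibria, the firm whose slope changes by the largest factor would violate this bound. The proof is self-contained. Its tools are one derivative in one variable, and the fact that inversion reverses the order of positive definite matrices.

The second contribution is to determine the scope of the theorem. Taking logarithms presupposes that slopes and profits are positive, and the printed statement can fail when they are not. A firm that earns zero at every slope may sustain a second equilibrium, so I make positivity of profits an explicit assumption. Given this, I prove the whole statement whenever prices are determined on the original action sets. Otherwise zero slopes must be removed. In every network, I prove the whole statement under an arbitrarily small lower bound on slopes, and I prove that there is at most one equilibrium with positive slopes. Theorem \ref{thm:positive} says exactly when there is one. As in the original calculation, supermodularity refers to log profits.

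\subsection*{Related literature}

The paper draws on two literatures: competition in schedules, and fixed points of monotone maps.

In the first, the model and the best-reply formula are those of \cite{bizzarri}, who builds on \cite{km} and \cite{mr}. His is the only earlier proof of the theorem that I know. \cite{mr} establish the complementarity of slopes in decentralized asset markets. The closest other result is by \cite{ak}. For asset markets with restricted participation, they use monotone iteration and prove existence and uniqueness when each asset has at least three traders. Their slope matrices have full rank on the assets that a trader can access, while here they have rank one. The difference matters: Example \ref{ex:chain} shows that three traders per good are not enough in a production network.

From the second literature I borrow two classical devices. Comparing fixed points through their largest ratio goes back to \cite{kras}, and is used by \cite{yates} and \cite{kennan}. \cite{cq} give related uniqueness results for games with increasing concave best replies. Trapping the undominated actions between two monotone sequences is the method of \cite{milgrom}. What I add is the observation that the network game has the required scaling property. Both devices are written out below, so no result from these papers is assumed. Finally, the dimension count in Theorem \ref{thm:positive} resembles the conditions for putting vectors in radial isotropic position \citep{barthe,forster}.

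Section \ref{sec:example} shows the argument for two firms, and Section \ref{sec:model} recalls the general model. Section \ref{sec:solution} states the main theorem, whose complete proof is Appendix \ref{app:main}. Section \ref{sec:zero} examines the qualifications, and Section \ref{sec:application} gives an application. Neither is needed for the main theorem.

\section{A two-firm example}
\label{sec:example}

Two firms sell the same good to a consumer with demand $12-p$. Producing $q$ units costs $q+q^2/4$. Firm $i$ picks a slope $b_i\in[0,2]$ and offers $q_i=b_i(p-1)$. Market clearing gives $p-1=(11-q_1)/(1+b_2)$, so each unit sold by firm 1 lowers the price by $1/(1+b_2)$. Its profit is single-peaked in $b_1$, with peak
\[
T(b_2)=\left(\frac12+\frac1{1+b_2}\right)^{-1}.
\]
Since $T$ is increasing, slopes outside $[T(0),T(2)]$ are strictly dominated. Repeating the step leaves the intervals
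\[
[0,2]\supset\left[\tfrac23,\tfrac65\right]\supset\left[\tfrac{10}{11},\tfrac{22}{21}\right]\supset\cdots,
\]
whose endpoints converge to positive fixed points $l\le u$ of $T$. The formula shows that $T(tb)<tT(b)$ for $t>1$. If $u=tl$ with $t>1$, we would get $u=T(tl)<tT(l)=u$. So a single slope survives, namely 1. In a network, the number $1+b_2$ becomes a matrix and the reasoning stays the same.

\section{The model}
\label{sec:model}

\subsection{Setting}

\paragraph{Notation} Inequalities between vectors are coordinatewise, and a vector is \emph{positive} if all its entries are strictly positive. For symmetric matrices, $P\preceq Q$ means that $Q-P$ is positive semidefinite. If moreover $P$ is positive definite, then $Q^{-1}\preceq P^{-1}$.

\paragraph{Firms} There are $n$ firms and $m$ goods, and every good has a producer. Firm $i$ makes the good $o(i)$. Each unit requires $f_{ih}\ge0$ units of good $h$, and $h$ is an \emph{input} of $i$ if $f_{ih}>0$. The net trade per unit of output is $v_i=e_{o(i)}-\sum_hf_{ih}e_h\in\RR^m$. Output $q_i$ also has labor cost $f_{iL}q_i+q_i^2/(2k_i)$, where $0<k_i<\infty$. Prices and quantities may have either sign.

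\paragraph{Consumer} The consumer buys the goods in a set $\CC$, and has demand $A-Cp$. The vector $A$ and the symmetric matrix $C$ vanish outside $\CC$, and the block $B_c$ of $C$ indexed by $\CC$ is positive definite.

\paragraph{Network} The technology is \emph{viable}: some positive vector $w$ has $v_i'w>0$ for all $i$. The network is \emph{connected to the consumer}: from any good one can reach $\CC$ by repeatedly passing from an input of a firm to its output.

\subsection{The game}

\paragraph{Schedules and payoffs} Firm $i$ chooses a slope $b_i$, written $\overline B_i$ in \cite{bizzarri}. At prices $p$ it trades $q_iv_i$, where $q_i=b_i(v_i'p-f_{iL})$. Markets clear when $\sum_jq_jv_j=A-Cp$, that is,
\begin{equation}
M(b)\,p=A+\sum_jb_jf_{jL}v_j,\qquad M(b):=C+\sum_jb_jv_jv_j'.
\label{eq:clearing}
\end{equation}
The payoff of firm $i$ is its profit at these prices:
\begin{equation}
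\pi_i(b)=b_i\left(1-\frac{b_i}{2k_i}\right)(v_i'p-f_{iL})^2.
\label{eq:payoff}
\end{equation}

\paragraph{Actions} The original action sets are $[0,k_i]$. Because $M(0)=C$, Equation \eqref{eq:clearing} determines prices at all such profiles if and only if the consumer buys every good. The original uniqueness argument works with $\ln b_i$, and so concerns the sets $(0,k_i]$. The next definition covers both cases.

\begin{defi}
The game $\GG_\ve$ has action sets $[\ve,k_i]$, whose product is $X_\ve$. The floor $\ve$ is \emph{admissible} if $0<\ve<\min_ik_i$, or if $\ve=0$ and the consumer buys every good. The game $\GG_+$ has action sets $(0,k_i]$.
\end{defi}

So $\GG_0$ is the original game, whenever its prices are well defined. The original argument also works with $\ln\pi_i$, which requires the following.

\begin{ass}
\label{ass}
In the game considered, $\pi_i(b)>0$ whenever $b_i>0$.
\end{ass}

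\section{Solution: uniqueness by rescaling}
\label{sec:solution}

\subsection{Price impact and best reply}

Fix an admissible $\ve$. The market that firm $i$ faces is described by $M_{-i}(b):=C+\sum_{j\ne i}b_jv_jv_j'$. The assumptions on the network are used only to make this matrix invertible.

\begin{lemma}
\label{lem:pd}
The matrix $M_{-i}(b)$, and hence $M(b)$, is positive definite for all $b\in X_\ve$.
\end{lemma}

Define
\begin{equation}
\lambda_i(b):=v_i'M_{-i}(b)^{-1}v_i,\qquad
T_i(b):=\left(\frac1{k_i}+\lambda_i(b)\right)^{-1},\qquad
R_i(b):=\max\{\ve,T_i(b)\}.
\label{eq:T}
\end{equation}
None of these depends on $b_i$. Since $0<T_i<k_i$, the map $R$ sends $X_\ve$ continuously into itself and takes positive values. The number $\lambda_i$ is the \emph{price impact}: the fall in the firm's margin $v_i'p-f_{iL}$ per unit of output.

\begin{lemma}
\label{lem:profit}
There is a number $a_i$, independent of $b_i$, such that
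\begin{equation}
\pi_i(b)=a_i^2\,\frac{b_i\left(1-b_i/(2k_i)\right)}{(1+\lambda_ib_i)^2}.
\label{eq:profit}
\end{equation}
If $a_i\ne0$, then on $[\ve,k_i]$ profit is strictly increasing in $b_i$ up to $R_i(b)$, and strictly decreasing afterwards.
\end{lemma}

Assumption \ref{ass} thus says that $a_i\neq0$, or that no firm is indifferent among all its slopes. The next lemma is the central step.

\begin{lemma}
\label{lem:scale}
Let $b,c\in X_\ve$.
\begin{enumerate}
\item If $b\le tc$ with $t\ge1$, then $R(b)\le tR(c)$, strictly in every coordinate when $t>1$. In particular, $R$ is nondecreasing.
\item If $b$ and $c$ are fixed points of $R$, then $b=c$.
\end{enumerate}
\end{lemma}

\subsection{Main Theorem}

\begin{teo}
\label{thm:main}
Suppose that Assumption \ref{ass} holds.
\begin{enumerate}
\item For every admissible $\ve$, the game $\GG_\ve$ has exactly one Nash equilibrium, pure or mixed. It is a pure profile $b^\ve$ with $b^\ve=R(b^\ve)$, and it is the only rationalizable profile. For the original game $\GG_0$, it is positive and solves $b=T(b)$.
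\item The game $\GG_+$ has at most one Nash equilibrium, pure or mixed. Its equilibria are exactly the positive solutions of $b=T(b)$, and such a solution equals $b^\ve$ for all small $\ve>0$.
\item These games are supermodular in log profits: if $b_i<\tilde b_i$, then the ratio $\pi_i(b_i,b_{-i})/\pi_i(\tilde b_i,b_{-i})$ is nonincreasing in $b_{-i}$.
\end{enumerate}
\end{teo}

The proof, in Appendix \ref{app:main}, follows Section \ref{sec:example}. Iterating $R$ from the lowest and the highest profile gives two fixed points, which bracket everything that rational firms can play. By Lemma \ref{lem:scale} they coincide. Existence, uniqueness, purity and rationalizability all come from this one step.

\begin{oss}
\label{rmk:ties}
Without Assumption \ref{ass}, $R$ still has the unique fixed point $b^\ve$. By Lemma \ref{lem:profit} it is still an equilibrium, and no other pure equilibrium gives every firm a positive profit.

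Uncertainty in the manner of \cite{km} makes the assumption automatic. Suppose that the vector $(f_{iL})_i$ is drawn after slopes are chosen, and has a density and finite second moments. The proof applies to expected profits, with $\mathbb E[a_i^2]$ in place of $a_i^2$. This mean is positive, because by \eqref{eq:margin} $a_i$ is affine in that vector, with coefficient $-1$ on $f_{iL}$.
\end{oss}

\section{The role of zero slopes and zero profits}
\label{sec:zero}

\subsection{Networks with positive slopes}

When is a small floor irrelevant? For a set $S$ of firms, let
\[
Z_S:=\{x\in\RR^m:\ Cx=0\text{ and }v_j'x=0\text{ for all }j\notin S\}.
\]
These are the price changes to which nobody outside $S$ responds.

\begin{teo}
\label{thm:positive}
The equation $b=T(b)$ has a positive solution if and only if
\begin{equation}
|S|>2\dim Z_S\qquad\text{for every nonempty set $S$ of firms.}
\label{eq:count}
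\end{equation}
\end{teo}

Appendix \ref{app:other} contains the proof. The condition asks a group to have more than two members for each price direction that it settles on its own. It always holds if the consumer buys every good, since then $Z_S=\{0\}$.

\begin{example}[\textbf{A layered supply chain}]
\label{ex:chain}
Firms in layer $s<m$ turn one unit of good $s+1$ into one unit of good $s$. Firms in layer $m$ use only labor, and $\CC=\{1\}$. The margins $x_1-x_2,\ldots,x_{m-1}-x_m,x_m$ are coordinates on $\RR^m$. A vector lies in $Z_S$ when they sum to zero and vanish for every layer not contained in $S$. So if $S$ contains exactly $r$ whole layers, $\dim Z_S=\max\{r-1,0\}$.

If at most one layer is a monopoly, then $|S|\ge2r-1$ and \eqref{eq:count} holds. If two layers are monopolies, the set of the two monopolists violates it. For instance, with layers of sizes $3,1,2,1$, every good is traded by at least three firms, and yet there is no positive solution.
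\end{example}

\subsection{Why the qualifications are needed}

One might try to keep zero slopes in every network, accepting that some prices are undetermined. This preserves existence, but not uniqueness.

\begin{prop}
\label{prop:extended}
For every $b\in\prod_i[0,k_i]$, Equation \eqref{eq:clearing} has a solution, and all solutions give the same profits. The game with these payoffs has a pure equilibrium.
\end{prop}

\begin{example}[\textbf{No trade}]
Take a chain with two layers of two firms each, $B_c=2$ and $k_i=2$. When all slopes equal $\delta>0$, every firm has $\lambda_i=(1+\delta)/(3\delta+\delta^2)$. So $(1,1,1,1)$ is an equilibrium. In the game of Proposition \ref{prop:extended}, $(0,0,0,0)$ is another, because a deviating firm finds no counterparty for the intermediate good.

Deleting only the zero slopes restores uniqueness of equilibrium, but not of rationalizable play. The map $\delta\mapsto T_i(\delta,\delta,\delta,\delta)$ sends $(0,1]$ onto itself, so all slopes in $(0,1]$ are rationalizable in $\GG_+$. This is why part 1 of Theorem \ref{thm:main} uses a floor.
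\end{example}

\begin{example}[\textbf{An indifferent firm}]
In the economy of Section \ref{sec:example}, raise $f_{1L}$ to 6. The map $T$ is unchanged, so $(1,1)$ remains an equilibrium. Now $a_1=(12+b_2)/(1+b_2)-6$ vanishes at $b_2=6/5$, and there firm 1 earns zero at every slope. Since $6/5$ is the best reply to $b_1=2$, the profile $(2,6/5)$ is a second equilibrium. So Assumption \ref{ass} cannot be dropped, even when the consumer buys every good.
\end{example}

Lastly, logarithms are needed in part 3. In Section \ref{sec:example}, the marginal profit of firm 1 at $b_1=0$ is $121/(1+b_2)^2$, which decreases in $b_2$.

\section{Application: unilateral and local market power}
\label{sec:application}

\cite{bizzarri} also studies firms that take as given all prices outside a set $K_i$ of goods containing $o(i)$. Market power is \emph{local} when $K_i$ consists of the goods that $i$ trades, and \emph{unilateral} when $K_i$ excludes its inputs. The price impact $\lambda_i^K$ and the reply $T_i^K$ are given by \eqref{eq:T}, with $v_i$ and $M_{-i}$ restricted to $K_i$ before inverting.

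\begin{prop}
\label{prop:restricted}
Let $b^*$ be a positive solution of $b=T(b)$. Then $b=T^K(b)$ has exactly one positive solution $b^K$, and $b^K\ge b^*$.
\end{prop}

The inequality is the comparison in part 1 of Theorem 3 of \cite{bizzarri}, in weak form. It cannot be strict in every network, since the models coincide when there is one good. Uniqueness sharpens his result that these models have a largest and a smallest equilibrium.

\section{Conclusion}

The equilibrium is unique because price impacts respond at most proportionally to a rescaling of slopes, while cost curvature does not respond at all. The shape of the network plays no part in this mechanism. It matters instead for whether all slopes can be positive, and condition \eqref{eq:count} settles that question.

\appendix
\section*{Appendix}

\section{Proofs of Section \ref{sec:solution}}
\label{app:main}

\subsection{Proof of Lemma \ref{lem:pd}}

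If $\ve=0$, then $C$ is already positive definite. Let $\ve>0$ and suppose that $x'M_{-i}x=0$. Then $x$ vanishes on $\CC$, and $v_j'x=0$ for $j\ne i$. Replacing $x$ by $-x$ if necessary, we have $v_j'x\ge0$ for all $j$.

Let $\tau\ge0$ be the least number such that $y:=x+\tau w\ge0$. If $\tau>0$, then $y_g=0$ for some good $g$. A producer $j$ of $g$ then has $v_j'y\le0$, contradicting $v_j'y\ge\tau v_j'w>0$. So $x\ge0$. Now, if $x$ vanishes on the output of a firm $j$, then $v_j'x\ge0$ forces it to vanish on the inputs of $j$. Moving upstream from $\CC$ gives $x=0$. \qed

\subsection{Proof of Lemma \ref{lem:profit}}

Write \eqref{eq:clearing} as $M_{-i}p=A_{-i}-q_iv_i$, where $A_{-i}:=A+\sum_{j\ne i}b_jf_{jL}v_j$. Multiplying by $v_i'M_{-i}^{-1}$ gives
\begin{equation}
v_i'p-f_{iL}=a_i-\lambda_iq_i,\qquad a_i:=v_i'M_{-i}^{-1}A_{-i}-f_{iL}.
\label{eq:margin}
\end{equation}
Since $q_i=b_i(v_i'p-f_{iL})$, the margin equals $a_i/(1+\lambda_ib_i)$, and \eqref{eq:payoff} becomes \eqref{eq:profit}. The second claim follows from
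\[
\frac{\partial\pi_i}{\partial b_i}=a_i^2\,\frac{1-b_i/k_i-\lambda_ib_i}{(1+\lambda_ib_i)^3},
\]
which for $a_i\neq0$ has the sign of $T_i(b)-b_i$. \qed

\subsection{Proof of Lemma \ref{lem:scale}}

\paragraph{Part 1} From $b\le tc$ and $C\preceq tC$ we get $M_{-i}(b)\preceq tM_{-i}(c)$. Inverting, $\lambda_i(b)\ge\lambda_i(c)/t$. Hence
\[
T_i(b)\le\frac{t}{t/k_i+\lambda_i(c)}\le tT_i(c)\le tR_i(c),
\qquad\text{and}\qquad \ve\le R_i(c)\le tR_i(c).
\]
If $t>1$, the second inequality of each chain is strict. Taking the maximum of $T_i(b)$ and $\ve$ proves the claim.

\paragraph{Part 2} Fixed points are positive, so we can set $t:=\max_jb_j/c_j$, attained at some $i$. If $t>1$, part 1 gives $b_i=R_i(b)<tR_i(c)=tc_i=b_i$, which is absurd. So $b\le c$, and by symmetry $b=c$. \qed

\subsection{Proof of Theorem \ref{thm:main}}

\paragraph{Part 1} Let $l^0=(\ve,\ldots,\ve)$ and $u^0=(k_1,\ldots,k_n)$, and set $l^{r+1}=R(l^r)$ and $u^{r+1}=R(u^r)$. Since $R$ is nondecreasing and maps $X_\ve$ into itself,
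\[
l^0\le l^1\le l^2\le\cdots\le u^2\le u^1\le u^0.
\]
By continuity both sequences converge to fixed points of $R$. By Lemma \ref{lem:scale} these are the same point $b^\ve$, and by Lemma \ref{lem:profit} this point is a Nash equilibrium. In particular, it is rationalizable.

Suppose that every rival $j$ of firm $i$ plays in $[l^r_j,u^r_j]$. Then the peak $R_i(b)$ lies in $[l_i^{r+1},u_i^{r+1}]$. By Lemma \ref{lem:profit}, a slope outside this interval earns strictly less than the nearer endpoint, against every such profile and so against every distribution over them. By induction on $r$, every rationalizable slope of firm $i$ lies in $[l_i^r,u_i^r]$ for all $r$, and every mixed equilibrium gives these intervals probability one. Their intersection is $\{b_i^\ve\}$. Finally, $R=T$ when $\ve=0$.

\paragraph{Part 2} A positive solution of $b=T(b)$ is an equilibrium by Lemma \ref{lem:profit}. For the converse, note that profits are bounded. Indeed, \eqref{eq:clearing} says that $p$ minimizes the convex function $p'Cp-2A'p+\sum_jb_j(v_j'p-f_{jL})^2$. Comparing with $p=0$ gives $\pi_i\le\sum_jk_jf_{jL}^2+A_\CC'B_c^{-1}A_\CC$.

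Take any equilibrium of $\GG_+$, possibly mixed. The expected profit from a slope $b_i$ is positive, and it tends to zero as $b_i\to0$, by \eqref{eq:profit} and bounded convergence. So all best replies exceed some $\delta>0$. For every $\ve\in(0,\delta)$, the equilibrium is then an equilibrium of $\GG_\ve$, and so equals $b^\ve$. The floor does not bind, so it solves $b=T(b)$. Any two equilibria equal $b^\ve$ for a common small $\ve$, and hence coincide.

\paragraph{Part 3} By \eqref{eq:profit}, the ratio is $\big((1+\lambda_i\tilde b_i)/(1+\lambda_ib_i)\big)^2$ times a nonnegative factor that does not depend on $b_{-i}$. It is therefore nondecreasing in $\lambda_i$. The case $t=1$ in the proof of Lemma \ref{lem:scale} shows that $\lambda_i$ is nonincreasing in $b_{-i}$. \qed

\section{Proofs of Sections \ref{sec:zero} and \ref{sec:application}}
\label{app:other}

\subsection{Proof of Theorem \ref{thm:positive}}

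Let $b$ be positive and put $M_S:=\sum_{i\in S}b_iv_iv_i'$. From $MM_{-i}^{-1}v_i=(1+b_i\lambda_i)v_i$ we get $v_i'M^{-1}v_i=\lambda_i/(1+b_i\lambda_i)$. The quotient $x'M_Sx/x'Mx$ lies in $[0,1]$ and equals 1 on $Z_S\setminus\{0\}$. Let $\eta$ be its maximum on $Z_S^\perp\setminus\{0\}$. By the min-max principle, $\dim Z_S$ eigenvalues of $M^{-1}M_S$ equal 1, and the others lie in $[0,\eta]$. Therefore
\begin{equation}
\dim Z_S\le\tr(M^{-1}M_S)=\sum_{i\in S}\frac{b_i\lambda_i}{1+b_i\lambda_i}\le\dim Z_S+m\eta.
\label{eq:trace}
\end{equation}

\paragraph{Necessity} If $b=T(b)$, then $b_i\lambda_i=1-b_i/k_i<1$. Each term of the sum in \eqref{eq:trace} is below $1/2$, which gives \eqref{eq:count}.

\paragraph{Sufficiency} Take a sequence $\ve\downarrow0$ along which the fixed points $b^\ve$ converge to some $\bar b$. Suppose that $S:=\{i:\bar b_i=0\}$ is nonempty. Along the sequence $M_S\to0$, while $M\to M(\bar b)$, whose kernel is $Z_S$. So $\eta\to0$. Moreover, $b^\ve\ge T(b^\ve)$ gives $b_i^\ve\lambda_i(b^\ve)\ge1-b_i^\ve/k_i$, and the right side tends to 1 for $i\in S$. Passing to the limit in \eqref{eq:trace} yields $|S|/2\le\dim Z_S$, contrary to \eqref{eq:count}. So $\bar b$ is positive. For small $\ve$ in the sequence the floor does not bind, and $b^\ve=T(b^\ve)$. \qed

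\subsection{Proof of Proposition \ref{prop:extended}}

The range of a sum of positive semidefinite matrices is the sum of their ranges. So \eqref{eq:clearing} is solvable, and $A_{-i}$ lies in the range of $M_{-i}$. Since $Mx=0$ implies $b_iv_i'x=0$, profits do not depend on the solution. Extend $\lambda_i$, and with it $T_i$, by
\begin{equation}
\lambda_i(b)=\sup_x\,\{2v_i'x-x'M_{-i}(b)x\}\in(0,\infty].
\label{eq:sup}
\end{equation}
If $v_i=M_{-i}y$ for some $y$, then $\lambda_i=v_i'y$. The proof of Lemma \ref{lem:profit} applies with $y'$ in place of $v_i'M_{-i}^{-1}$, so $T_i(b)$ is a best reply. Otherwise $\lambda_i=\infty$, and $M_{-i}p=A_{-i}-q_iv_i$ forces $q_i=0$ at every slope, so $T_i(b)=0$ is again a best reply. By \eqref{eq:sup}, $T$ is a nondecreasing map of $\prod_i[0,k_i]$ into itself. Every nondecreasing map of a complete lattice into itself has a fixed point \citep{tarski}, and a fixed point of $T$ is an equilibrium. \qed

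\subsection{Proof of Proposition \ref{prop:restricted}}

The order $\preceq$ passes to principal submatrices, so Lemma \ref{lem:scale} holds with $T^K$ in place of $T$. Applying it with a floor below two positive solutions shows that they coincide. Next, $\lambda_i^K$ is the supremum in \eqref{eq:sup} over the vectors that vanish outside $K_i$. Hence $\lambda_i^K\le\lambda_i$ and $T^K(b^*)\ge b^*$. The iterates of $T^K$ from $b^*$ are therefore nondecreasing and bounded, and their limit is a solution $b^K\ge b^*$. \qed

\end{document}
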